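\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\H{{\mathcal H}}
\def\HE{{\mathcal E}}
\def\HM{{\mathcal M}}
\def\HK{{\mathcal K}}
\def\HB{{\mathcal B}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\B{{\mathbb B}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Factorizations and inclusions of multiplier algebras]
{Factorizations induced by inclusions of multiplier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Let $s$ be a normalized complete Nevanlinna-Pick kernel and let $k$ be an arbitrary kernel on the same set. We prove that a function $F$ is the product of an element of $\H_s$ and a multiplier from $\H_s$ into $\H_k$ if and only if $\Mult(\H_s)F\subset\H_k$, with a universal norm estimate. All functions in $\H_k$ factor in this way without loss of norm if and only if $\Mult(\H_s)$ is contractively contained in $\Mult(\H_k)$. This removes the hypothesis that $k/s$ is positive definite from factorization theorems of Aleman, Hartz, McCarthy and Richter. The main step extends Bourgain's Grothendieck theorem for $H^\infty$ to the multiplier algebra of every normalized complete Nevanlinna-Pick kernel.
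\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a set with a distinguished point $z_0$, and $\HE$ is a nonzero separable Hilbert space. We write $k\gg0$ if $k_w(z)=k(z,w)$ is a positive definite function on $\Omega\times\Omega$. Such a kernel determines a Hilbert function space $\H_k$, and $\H_k(\HE)=\H_k\otimes\HE$ will be regarded as a space of $\HE$-valued functions. A function $\Theta:\Omega\to\HE$ belongs to $\Mult(\H_s,\H_k(\HE))$ if $M_\Theta h=h\Theta$ is a bounded operator from $\H_s$ to $\H_k(\HE)$, and it is called contractive if $\|M_\Theta\|\le1$.

The letter $s$ is reserved for a \emph{normalized complete Nevanlinna-Pick (CNP) kernel}, that is,
\[
s_w(z)=\frac1{1-\langle u(z),u(w)\rangle},
\]
where $u$ maps $\Omega$ into the open unit ball of $l^2$ and $u(z_0)=0$. The Hardy and Dirichlet spaces on the disc and the Drury-Arveson spaces $H^2_d$, $d\le\infty$, have kernels of this form; see \cite{AM}. We abbreviate $\HM=\Mult(\H_s)$.

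Aleman, Hartz, McCarthy and Richter \cite[Theorem 1.1]{AHMR} proved that if $k/s\gg0$, then the unit ball of $\H_k(\HE)$ consists of the functions
\begin{equation}\label{quot}
\begin{gathered}
F=\frac{\Phi}{1-\psi},\qquad \psi\in\HM,\quad \psi(z_0)=0,\quad \Phi\in\Mult(\H_s,\H_k(\HE)),\\
\|\psi h\|_{\H_s}^2+\|\Phi h\|^2_{\H_k(\HE)}\le\|h\|^2_{\H_s}\quad\text{for all }h\in\H_s,
\end{gathered}
\end{equation}
and that the representation is unique and explicit when $\|F\|=1$. Under the same hypothesis they later obtained a stronger factorization \cite[Theorem 1.10]{FreeOuter}: each $F\in\H_k$ is a product $g\Theta$, where $\Theta$ is a contractive multiplier from $\H_s$ into $\H_k$ and $g\in\H_s$ has the same norm as $F$. One gets back to \eqref{quot} by writing $g$ as a quotient.

There is an evident obstruction to such a product. If $F=g\Theta$ and $\varphi\in\HM$, then $\varphi F=(\varphi g)\Theta$ lies in $\H_k(\HE)$. Whenever $\HM F\subset\H_k(\HE)$, the closed graph theorem shows that
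\[
N(F)=\sup\{\|\varphi F\|_{\H_k(\HE)}:\ \|\varphi\|_{\HM}\le1\}
\]
is finite. Our main result says that there is no other obstruction, and it assumes no relation between the two kernels.

\begin{theorem}\label{main}
Let $s$ be a normalized CNP kernel on $\Omega$ and let $k$ be any reproducing kernel on $\Omega$.

\noindent{\rm(i)} For $F:\Omega\to\HE$ the following are equivalent:

{\rm(a)} $\varphi F\in\H_k(\HE)$ for every $\varphi\in\Mult(\H_s)$,

{\rm(b)} $F=g\Theta$ with $g\in\H_s$ and a contractive $\Theta\in\Mult(\H_s,\H_k(\HE))$.

\noindent Every $g$ in {\rm(b)} satisfies $\|g\|\ge N(F)$, and $g$ can be chosen so that $\|g\|\le800\,N(F)$. If $N(F)\le1/800$, then $F$ has a representation \eqref{quot}.

\noindent{\rm(ii)} Every $F\in\H_k(\HE)$ factors as in {\rm(b)} if and only if $\Mult(\H_s)\subset\Mult(\H_k)$. If $K$ is the norm of this inclusion, one can take $\|g\|\le800K\|F\|$.

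\noindent{\rm(iii)} Every $F\in\H_k(\HE)$ factors as in {\rm(b)} with $\|g\|=\|F\|$ if and only if $\Mult(\H_s)$ is contractively contained in $\Mult(\H_k)$. In this case:
\begin{itemize}
\item each $F\ne0$ has exactly one such factorization in which $g$ is free outer and $g(z_0)>0$;
\item the functions of the form \eqref{quot} are exactly those in the closed unit ball of $\H_k(\HE)$;
\item if $\|F\|=1$, then \eqref{quot} is unique. The function $V_F(z)=2\langle F,s_zF\rangle-1$ has positive real part, and
\[
\psi=\frac{V_F-1}{V_F+1},\qquad\Phi=\frac2{V_F+1}F.
\]
\end{itemize}
\end{theorem}

Free outer functions are recalled in Section 2. By \cite[Lemma 2.2]{AHMR}, the condition $k/s\gg0$ means that the inclusion $\Mult(\H_s)\subset\Mult(\H_k)$ is \emph{completely} contractive. Thus (iii) contains both theorems quoted above. The gain cannot be obtained by renorming. In Section 4 we construct a space on the ball of $\C^2$ to which (iii) applies, with $s$ the Drury-Arveson kernel, although no equivalent Hilbert norm on it has a kernel with the factor $s$. We have not tried to optimize the number $800$. Note also that the necessity statements in (ii) and (iii) concern the product (b); we do not claim them for the weaker representation \eqref{quot}.

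For $k=s$, quotient representations go back to Alpay, Bolotnikov and Kaptano\u{g}lu \cite{ABK} and to \cite{Smirnov}, and the norm preserving product is due to Jury and Martin \cite{JM}. When $k/s\gg0$ one can reduce to this case, because $\H_k$ is then the image of a vector-valued $\H_s$-space under a co-isometric multiplier. No such multiplier exists otherwise, so a different method is needed. When $s$ is the Szeg\H{o} kernel, (i) and (ii) follow, with some absolute constant, from Bourgain's theorem \cite{Bourgain} that operators from the disc algebra into a Hilbert space are $2$-summing. His companion theorem that $L^1/H^1$ has cotype $2$ was recently extended to subdiagonal algebras by Gao, Huang, Xu and Zhu \cite{GHXZ}. We use neither of these results.

The proof, given in Section 3, reduces (b) to an inequality for columns of multipliers and then establishes two properties of $\HM$. The first is that, on finite sets, contractive representations of $\HM$ are automatically contractive on columns (Proposition \ref{colcontr}). The column-row theorem of Hartz \cite{Hartz} corresponds to one particular representation. For logmodular algebras, Paulsen and Raghupathi \cite{PR} derived column contractivity from contractivity on columns of length two. The second property is that each contractive column is the sequence of Rademacher coefficients of a uniformly bounded $\HM$-valued function (Theorem \ref{lifting}). Here the plan is modelled on the work of Bourgain and Kislyakov \cite{Bourgain,Kislyakov} on the circle: improve a weight, attach to it an analytic partition of unity, and truncate. The final iteration is that of Haagerup and Pisier \cite{HP} and of Haagerup and Musat \cite{HM}. Since our setting has no boundary measure, the individual steps have to be carried out with operator inequalities, and these come from the Sarason function of \cite{AHMR}.

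Besides the example, Section 4 contains applications to invariant subspaces, extremal functions and the Banach space structure of $\HM$.

\section{Preliminaries}

\subsection{The complete Nevanlinna-Pick property and finite sets}
Unlabelled norms of functions are Hilbert space norms, and the multiplier norm is written $\|\cdot\|_\HM$. For an operator $T$ we put $\Re T=(T+T^*)/2$. A finite tuple $(\varphi_j)$ in $\HM$ is a \emph{contractive column} if $\sum_j\|\varphi_jh\|^2\le\|h\|^2$ for all $h\in\H_s$.

Let $X$ run through the finite subsets of $\Omega$ containing $z_0$, and let $k^X$ and $s^X$ be the restricted kernels. We use the following standard facts, for which see \cite{AM}. First,
\[
\|F\|_{\H_k(\HE)}=\sup_X\|F|_X\|_{\H_{k^X}(\HE)},
\]
where a function outside a space has infinite norm in it. Second, $\Theta$ is a contractive multiplier from $\H_s$ into $\H_k(\HE)$ if and only if
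\begin{equation}\label{test}
\Big\|\sum_i\langle e_i,\Theta(z_i)\rangle s_{z_i}\Big\|\le\Big\|\sum_ik_{z_i}e_i\Big\|
\end{equation}
for all finite families $z_i\in\Omega$, $e_i\in\HE$. This holds for any pair of kernels, so a function is a contractive multiplier precisely when all its restrictions to the sets $X$ are. Third, every contractive column for $s^X$ extends to a contractive column for $s$. This is an instance of the complete Nevanlinna-Pick property.

Each $s_z$ is a multiplier of $\H_s$. Hence, if $\Omega$ is finite, $\H_s$ and $\HM$ are the same finite dimensional algebra of functions, with different norms. Every zero-free element $f$ of this algebra is invertible in it, because $1/f$ is a polynomial in $f$.

We shall apply the minimax theorem \cite{Fan} in the following form.

\begin{lemma}\label{minimax}
Let $Q$ be a compact convex subset of a finite dimensional space, and let $\mathcal F$ be a convex set of continuous convex real functions on $Q$. If $\min_Q\Lambda\le c$ for each $\Lambda\in\mathcal F$, then there is $x\in Q$ with $\Lambda(x)\le c$ for all $\Lambda\in\mathcal F$.
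\end{lemma}

\subsection{Sarason functions and free outer functions}
The Sarason function of $f\in\H_s$ is $V_f(z)=2\langle f,s_zf\rangle-\|f\|^2$. From \cite{AHMR} we need only the scalar case with $k=s$.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 3.4]{AHMR}}]\label{sarason}
{\rm(i)} Every $g$ in the closed unit ball of $\H_s$ equals $\varphi/(1-\psi)$ for a contractive column $(\psi,\varphi)$ with $\psi(z_0)=0$.

\noindent{\rm(ii)} If $f$ is a finite linear combination of the kernels $s_z$, then $V_f\in\HM$ and $\|fh\|^2\le\Re\langle V_fh,h\rangle$ for all $h\in\H_s$.
\end{theorem}

For $f\in\H_s$ define $P_f(\varphi)=\langle\varphi f,f\rangle$, $\varphi\in\HM$. A nonzero $f$ is \emph{free outer} if $|h(z_0)|\le|f(z_0)|$ whenever $P_h=P_f$. We call it normalized if $f(z_0)>0$. The next theorem combines Theorems 1.4 and 1.5 of \cite{FreeOuter} with the remarks accompanying them.

\begin{theorem}\label{freeouter}
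For each nonzero $f\in\H_s$ there is a unique normalized free outer function $f^\circ$ with $P_{f^\circ}=P_f$. It satisfies $\|f^\circ\|=\|f\|$, and $f=\theta f^\circ$ for some $\theta$ with $\|\theta\|_\HM\le1$. Moreover, $\HM f^\circ$ is dense in $\H_s$; in particular, $f^\circ$ has no zeros.
\end{theorem}

When $\Omega$ is finite, $\mathcal D$ denotes the compact convex set of positive operators of trace one on $\H_s$.

\begin{lemma}\label{density}
Let $\Omega$ be finite and $\rho\in\mathcal D$. There is a zero-free $g\in\H_s$ with $\|g\|\le1$ and $\tr(\rho M_\varphi^*M_\varphi)\le\|\varphi g\|^2$ for all $\varphi\in\HM$.
\end{lemma}

\begin{proof}
Write $\rho=\sum_i\langle\cdot,f_i\rangle f_i$, so that $\sum_i\|f_i\|^2=1$. By \cite[Theorem 1.1]{JM} there are a cyclic, hence zero-free, function $g$ with $\|g\|\le1$ and a contractive column $(\theta_i)$ such that $f_i=\theta_ig$. Then $\tr(\rho M_\varphi^*M_\varphi)=\sum_i\|\theta_i\varphi g\|^2\le\|\varphi g\|^2$.
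\end{proof}

\section{Proof of the main result}

The number $N(F)$ tests $F$ against single multipliers. We first show that the factorization is governed by the same test with columns. The next two subsections compare the two tests.

\subsection{Reduction to an inequality for columns}
The argument is a variant of Pietsch's domination theorem.

\begin{prop}\label{criterion}
Suppose that $\HM F\subset\H_k(\HE)$, that $A\ge0$, and that
\begin{equation}\label{colineq}
\sum_j\|\varphi_jF\|^2\le A^2\quad\text{for every contractive column }(\varphi_j).
\end{equation}
Then $F=g\Theta$, where $\|g\|_{\H_s}\le A$ and $\Theta\in\Mult(\H_s,\H_k(\HE))$ is contractive.
\end{prop}

\begin{proof}
We may take $A=1$. Assume first that $\Omega$ is finite. As $(\varphi_j)$ runs through all finite tuples in $\HM$, the functions
\[
\rho\mapsto\sum_j\big(\|\varphi_jF\|^2-\tr(\rho M_{\varphi_j}^*M_{\varphi_j})\big)
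\]
form a convex set of affine functions on $\mathcal D$. The minimum of such a function is $\sum_j\|\varphi_jF\|^2-\|\sum_jM_{\varphi_j}^*M_{\varphi_j}\|$, which is at most $0$ by \eqref{colineq}. Lemmas \ref{minimax} and \ref{density} give a zero-free $g$ with $\|g\|\le1$ and $\|\varphi F\|\le\|\varphi g\|$ for all $\varphi\in\HM$. Since $\HM g=\H_s$, the function $\Theta=F/g$ is a contractive multiplier. In particular $\|\Theta\|_{\H_k(\HE)}\le1$, so
\begin{equation}\label{pointwise}
|g(z)|^2\le s_z(z),\qquad\|\Theta(z)\|_\HE^2\le k_z(z).
\end{equation}

For general $\Omega$, the pairs $(g,\Theta)$ of functions satisfying \eqref{pointwise} form a compact space in the product topology, where $\HE$ carries its weak topology. Let $Z_X$ consist of the pairs for which $F=g\Theta$ on $X$, $\|g|_X\|\le1$, and $\Theta|_X$ is a contractive multiplier. By \eqref{test} these sets are closed, and they decrease as $X$ increases. Contractive columns extend from $X$ to $\Omega$, so $F|_X$ satisfies \eqref{colineq} for the restricted kernels. Extending by zero the pair obtained in the finite case, we see that $Z_X\ne\emptyset$. Any element of $\bigcap_XZ_X$ has the required properties.
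\end{proof}

\subsection{Contractive representations}
By a contractive representation we mean a unital homomorphism $\pi:\HM\to\HB(\HK)$, where $\HK$ is a Hilbert space, with $\|\pi(\varphi)\|\le\|\varphi\|_\HM$ for all $\varphi$. Nothing is assumed about matrices over $\HM$.

\begin{lemma}\label{merge}
Let $\Omega$ be finite and let $f_1,\dots,f_n\in\H_s$ be not all zero. There is a unique normalized free outer function $g$ with $P_g=\sum_jP_{f_j}$. For every contractive representation $\pi$ and every $\xi\in\HK$,
\[
\sum_j\|\pi(f_j)\xi\|^2\le\|\pi(g)\xi\|^2.
\]
\end{lemma}

\begin{proof}
Uniqueness follows from Theorem \ref{freeouter}. It is therefore enough to find $g$ for fixed $\pi$ and $\xi$. Let $S$ be the set of $(h_1,\dots,h_n)\in\H_s^n$ such that
\[
\sum_jP_{h_j}=\sum_jP_{f_j}\quad\text{and}\quad\sum_j\|\pi(h_j)\xi\|^2\ge\sum_j\|\pi(f_j)\xi\|^2.
\]
This set is nonempty and closed. It is bounded because $P_h(1)=\|h\|^2$. Choose an element of $S$ which maximizes $\sum_j|h_j(z_0)|^2$.

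Both $S$ and the maximized quantity are invariant under the action of scalar unitary $n\times n$ matrices on $\H_s^n$. Hence we may assume that $h_j(z_0)=0$ for all $j\ge2$. Suppose that $h_j\ne0$ for some $j\ge2$, and write $h_j=\theta h_j^\circ$ as in Theorem \ref{freeouter}. Since $\pi(\theta)$ is a contraction,
\begin{equation}\label{improve}
\|\pi(h_j)\xi\|\le\|\pi(h_j^\circ)\xi\|.
\end{equation}
So the tuple stays in $S$ when $h_j$ is replaced by $h_j^\circ$. As $h_j^\circ(z_0)>0$, this contradicts maximality. Thus $h_2=\dots=h_n=0$ and $h_1\neq 0$. Now take $g=h_1^\circ$ and use \eqref{improve} with $j=1$.
\end{proof}

\begin{prop}\label{colcontr}
Let $\Omega$ be finite, let $\pi$ be a contractive representation, and let $(\varphi_j)$ be a contractive column. Then $\sum_j\|\pi(\varphi_j)\eta\|^2\le\|\eta\|^2$ for all $\eta\in\HK$.
\end{prop}

\begin{proof}
We may assume that $T=\sum_jM_{\varphi_j}^*M_{\varphi_j}$ has norm $1$. Choose $f\ne0$ with $Tf=f$, and write $f=\theta g$ with $g=f^\circ$ and $\|\theta\|_\HM\le 1$. Then
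\[
\|g\|^2=\|f\|^2=\sum_j\|\theta\varphi_jg\|^2\le\langle Tg,g\rangle\le\|g\|^2,
\]
so $Tg=g$. Consequently, for $\varphi\in\HM$,
\[
\sum_jP_{\varphi_jg}(\varphi)=\langle\varphi g,Tg\rangle=P_g(\varphi).
\]
Thus $g$ is the function which Lemma \ref{merge} associates with $f_j=\varphi_jg$. Apply that lemma with $\xi=\pi(1/g)\eta$.
\end{proof}

If $J$ is a conjugation on $\H_s$, then $\pi(\varphi)=JM_\varphi^*J$ is a contractive representation, because $\HM$ is commutative. For this choice the proposition says that every contractive column satisfies
\begin{equation}\label{row}
\sum_j\|M_{\varphi_j}^*h\|^2\le\|h\|^2,\qquad h\in\H_s.
\end{equation}
This is Hartz's theorem \cite[Theorem 1.2]{Hartz}, which we need below only for finite $\Omega$.

\subsection{Truncation with the Sarason function}
We write $\E$ for the average over $\omega\in\{-1,1\}^n$. The aim of this subsection is the following result.

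\begin{theorem}\label{lifting}
Let $s$ be a normalized CNP kernel on any set, and let $(\varphi_1,\dots,\varphi_n)$ be a contractive column. There are $x_\omega\in\HM$, $\omega\in\{-1,1\}^n$, such that
\[
\|x_\omega\|_\HM\le800\quad\text{for all }\omega,\qquad\E\,\omega_jx_\omega=\varphi_j\quad\text{for all }j.
\]
\end{theorem}

The sums $\sum_j\omega_j\varphi_j$ have the right coefficients, but their multiplier norms can be as large as $\sqrt n$. We shall cut them down with an error that is small in the norm $\varphi\mapsto\|\varphi g\|$. Lemma \ref{truncate} does this for $g=1$. Lemma \ref{weighted} does it when $\Re M_g$ is positive and invertible, and Lemma \ref{accretive} reduces the general case to this one. \emph{In these three lemmas $\Omega$ is finite.}

For $f\in\H_s$ put $W_f=M_f^*f$. Then $W_f(z)=\langle f,s_zf\rangle$ and $\langle W_f,1\rangle=\|f\|^2$, so $V_f=2W_f-\langle W_f,1\rangle1$. Together with Theorem \ref{sarason} (ii) this gives
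\begin{equation}\label{VW}
\|V_f\|\le2\|W_f\|,\qquad\Re M_{V_f}\ge0,\qquad\Re M_{W_f}\ge0.
\end{equation}
Testing the second inequality on $s_z$ shows that $\Re V_f(z)\ge0$. For $R>0$ we can therefore define a continuous map $\tau_R:\H_s\to\HM$ by
\[
\tau_R(f)=\frac{4R^2f}{V_f+4R^2}.
\]
Up to a constant factor this is the multiplier from \cite[Proposition 3.5]{AHMR}, and the first assertion below is contained in that result.

\begin{lemma}\label{truncate}
We have $\|\tau_R(f)\|_\HM\le R$ for all $f\in\H_s$. If $(f_1,\dots,f_n)$ is a contractive column and $f_\omega=\sum_j\omega_jf_j$, then
\[
\E\|f_\omega-\tau_R(f_\omega)\|^2\le\frac3{4R^2}\sum_j\|f_j\|^2.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{sarason} (ii), for every $h\in\H_s$,
\[
\|(V_f+4R^2)h\|^2\ge16R^2\Re\langle V_fh,h\rangle\ge16R^2\|fh\|^2.
\]
This proves the first assertion. Since $f-\tau_R(f)=\tau_R(f)V_f/(4R^2)$, it follows from \eqref{VW} that
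\[
\|f-\tau_R(f)\|\le\frac{\|V_f\|}{4R}\le\frac{\|W_f\|}{2R}.
\]
Put $v_{ij}=M_{f_i}^*f_j$. Then $W_{f_\omega}=\sum_jv_{jj}+\sum_{i<j}\omega_i\omega_j(v_{ij}+v_{ji})$, and by orthogonality
\[
\E\|W_{f_\omega}\|^2\le\Big\|\sum_jv_{jj}\Big\|^2+2\sum_{i,j}\|v_{ij}\|^2.
\]
The first term is at most $\sum_j\|f_j\|^2$, because the adjoint of the column operator is a contraction. By \eqref{row}, $\sum_i\|v_{ij}\|^2\le\|f_j\|^2$ for each $j$. Hence $\E\|W_{f_\omega}\|^2\le3\sum_j\|f_j\|^2$.
\end{proof}

\begin{lemma}\label{weighted}
Let $G\in\H_s$ be such that $\Re M_G$ is positive and invertible. Let $(\varphi_1,\dots,\varphi_n)$ be a contractive column, let $\varphi_\omega=\sum_j\omega_j\varphi_j$, and let $R>0$. There are $a_\omega\in\HM$ with
\[
\|a_\omega\|_\HM\le10R,\qquad\E\|(\varphi_\omega-a_\omega)G\|^2\le\frac{75}{R^2}\|G\|^2.
\]
\end{lemma}

\begin{proof}
Testing on the kernels shows that $\Re G(z)>0$ for $z\in\Omega$. For $t>0$ set
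\[
\alpha_t=\frac{tG}{(t+G)^2},\qquad\beta_t=\frac{G^2}{(t+G)^2}.
\]
For $\zeta>0$ the integral $\int_0^\infty t\zeta^4(t+\zeta)^{-6}dt$ equals the beta integral $B(2,4)=1/20$, and by analyticity the same holds for $\Re\zeta>0$. Thus
\begin{equation}\label{partition}
20\int_0^\infty\alpha_t^2\beta_t\,\frac{dt}t=1,\qquad G\alpha_t=t\beta_t.
\end{equation}
We claim that $\|\beta_t\|_\HM\le1$ and that, for $h\in\H_s$,
\begin{equation}\label{square}
\int_0^\infty\|\alpha_th\|^2\frac{dt}t\le\frac12\|h\|^2,\qquad
\int_0^\infty\|M_{\alpha_t}^*h\|^2\frac{dt}t\le\frac12\|h\|^2.
\end{equation}
Indeed, $(M_G-I)(M_G+I)^{-1}$ is a contraction, so it has a unitary dilation by Sz.-Nagy's theorem. Take the scalar spectral measure of the dilation at $h$, and carry it to $i\R\cup\{\infty\}$ by the map $\lambda\mapsto(1+\lambda)/(1-\lambda)$. We obtain a positive measure $\mu$ of mass $\|h\|^2$ such that both $\|r(M_G)h\|^2$ and $\|r(M_G)^*h\|^2$ are at most $\int|r|^2d\mu$, for every rational function $r$ which is bounded in the right half-plane. For real $y$ we have
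\[
\Big|\frac{(iy)^2}{(t+iy)^2}\Big|\le1,\qquad
\int_0^\infty\Big|\frac{ity}{(t+iy)^2}\Big|^2\frac{dt}t=\int_0^\infty\frac{ty^2\,dt}{(t^2+y^2)^2}\le\frac12,
\]
and the same bounds hold at $\infty$. The claim follows by Fubini's theorem.

Now we truncate separately at each scale $t$. Put
\[
b_{t,\omega}=\tau_R(\beta_t\varphi_\omega),\qquad
a_\omega=20\int_0^\infty\alpha_t^2\,b_{t,\omega}\,\frac{dt}t.
\]
The integral converges in the finite dimensional space $\HM$, since $\alpha_t=O(\min(t,1/t))$ and $\|b_{t,\omega}\|_\HM\le R$. For $f,h\in\H_s$, the Cauchy-Schwarz inequality and \eqref{square} give
\[
|\langle a_\omega f,h\rangle|\le20\int_0^\infty|\langle b_{t,\omega}\alpha_tf,M_{\alpha_t}^*h\rangle|\frac{dt}t\le10R\|f\|\|h\|.
\]
This is the first estimate.

Let $e_{t,\omega}=\beta_t\varphi_\omega-b_{t,\omega}$. By \eqref{partition},
\[
\langle(\varphi_\omega-a_\omega)G,h\rangle=20\int_0^\infty\langle t\beta_te_{t,\omega},M_{\alpha_t}^*h\rangle\frac{dt}t.
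\]
Using \eqref{square} and $\|\beta_t\|_\HM\le1$ we deduce that
\[
\|(\varphi_\omega-a_\omega)G\|^2\le200\int_0^\infty t^2\|e_{t,\omega}\|^2\frac{dt}t.
\]
The column $(\beta_t\varphi_j)_j$ is contractive, and $\sum_j\|\beta_t\varphi_j\|^2\le\|\beta_t\|^2$. Hence Lemma \ref{truncate} and \eqref{partition} yield
\[
t^2\,\E\|e_{t,\omega}\|^2\le\frac3{4R^2}\|t\beta_t\|^2=\frac3{4R^2}\|\alpha_tG\|^2.
\]
A last application of \eqref{square}, with $h=G$, shows that
\[
\E\|(\varphi_\omega-a_\omega)G\|^2\le200\cdot\frac3{4R^2}\cdot\frac12\|G\|^2=\frac{75}{R^2}\|G\|^2.\qedhere
\]
\end{proof}

The inequalities \eqref{square} are the familiar quadratic estimates for accretive operators; see \cite{McIntosh}. The next proof uses Moreau's decomposition of a vector with respect to a convex cone.

\begin{lemma}\label{accretive}
Let $g\in\H_s$ with $\|g\|\le1$. There is $G\in\H_s$ such that $\Re M_G$ is positive and invertible, $\|G\|^2\le5$, and $\|g/G\|_\HM\le1$.
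\end{lemma}

\begin{proof}
Let $\mathcal W\subset\H_s$ be the closed convex cone generated by all the functions $W_f$. Let $w_1$ be the point of $\mathcal W$ nearest to $g$, and put $p_1=w_1-g$. Then $\Re\langle p_1,w_1\rangle=0$, and $\Re\langle p_1,w\rangle\ge0$ for all $w\in\mathcal W$. The first relation gives $\|w_1+p_1\|=\|g\|$. The second gives
\[
\Re\langle p_1f,f\rangle=\Re\langle p_1,W_f\rangle\ge0,\qquad f\in\H_s,
\]
that is, $\Re M_{p_1}\ge0$. By \eqref{VW} also $\Re M_{w_1}\ge0$. Decompose $-ig=w_2-p_2$ in the same way, and set
\[
G=w_1+p_1+w_2+p_2+\tfrac15,\qquad B=\Re M_G.
\]
Then $\|G\|\le11/5<\sqrt5$ and $B\ge I/5$. In particular, $G$ has no zeros.

We have $M_g=\Re M_{w_1}-\Re M_{p_1}+i\Re M_{w_2}-i\Re M_{p_2}$, and the sum of these four positive operators is at most $B$. By the Cauchy-Schwarz inequality, $|\langle M_gf,h\rangle|\le\|B^{1/2}f\|\|B^{1/2}h\|$ for all $f,h$. So $Y=B^{-1/2}M_gB^{-1/2}$ is a contraction. The operator $B^{-1/2}M_GB^{-1/2}$ has real part $I$, so its inverse $Z=B^{1/2}M_G^{-1}B^{1/2}$ is a contraction as well. Let $T=M_{g/G}$. Since $M_g$ and $M_G$ commute,
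\[
ZY=B^{1/2}TB^{-1/2},\qquad YZ=B^{-1/2}TB^{1/2}.
\]
Therefore $B^{1/2}T^*TB^{-1/2}=(YZ)^*ZY$ is a contraction. The positive operator $T^*T$ thus has spectral radius at most $1$, and $\|T\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Assume first that $\Omega$ is finite. Let $Q$ be the set of families $a=(a_\omega)$ with $\|a_\omega\|_\HM\le400$ for all $\omega$. For $\rho\in\mathcal D$ define
\[
\Lambda_\rho(a)=\E\tr\big(\rho M_{\varphi_\omega-a_\omega}^*M_{\varphi_\omega-a_\omega}\big),\qquad a\in Q.
\]
These functions are continuous and convex, and they form a convex set. Given $\rho$, choose $g$ by Lemma \ref{density}, then $G$ by Lemma \ref{accretive}, and then $a\in Q$ by Lemma \ref{weighted} with $R=40$. We get
\[
\Lambda_\rho(a)\le\E\|(\varphi_\omega-a_\omega)g\|^2\le\E\|(\varphi_\omega-a_\omega)G\|^2\le\frac{375}{1600}<\frac14.
\]
By Lemma \ref{minimax}, a single $a\in Q$ satisfies $\Lambda_\rho(a)\le1/4$ for all $\rho$. Taking $\rho$ of rank one, we find that $\E\|(\varphi_\omega-a_\omega)h\|^2\le\|h\|^2/4$ for all $h\in\H_s$. Put
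\[
\varphi_j'=2\,\E\,\omega_j(\varphi_\omega-a_\omega).
\]
By Bessel's inequality, $(\varphi'_j)$ is a contractive column, and
\[
\varphi_j=\E\,\omega_ja_\omega+\tfrac12\varphi_j'.
\]
Repeat the construction with $(\varphi'_j)$, and continue. This produces $a^{(m)}\in Q$, $m\ge0$, such that $x_\omega=\sum_{m\ge0}2^{-m}a_\omega^{(m)}$ has the required properties.

For general $\Omega$, the families $(x_\omega)$ of functions on $\Omega$ bounded in modulus by $800$ form a compact space in the topology of pointwise convergence. Consider those families whose restrictions to $X$ satisfy the conclusion for $s^X$ and $(\varphi_j|_X)$. They form a closed set, which is nonempty by the finite case, since the multiplier norm dominates the supremum norm. These sets decrease as $X$ increases, and any point of their intersection satisfies the conclusion on $\Omega$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

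(i) If (b) holds and $\varphi\in\HM$, then $\varphi F=M_\Theta(\varphi g)$. This gives (a) and $N(F)\le\|g\|$. Conversely, assume (a). Given a contractive column $(\varphi_j)$, choose $x_\omega$ as in Theorem \ref{lifting}. By Bessel's inequality,
\[
\sum_j\|\varphi_jF\|^2=\sum_j\|\E\,\omega_jx_\omega F\|^2\le\E\|x_\omega F\|^2\le800^2N(F)^2.
\]
Proposition \ref{criterion} yields (b) with $\|g\|\le800N(F)$.

Whenever (b) holds with $\|g\|\le1$, we can write $g=\varphi/(1-\psi)$ as in Theorem \ref{sarason} (i). Since $\|h\varphi\Theta\|\le\|h\varphi\|$, we obtain \eqref{quot} with $\Phi=\varphi\Theta$. This proves the last assertion of (i).

(ii) As $\HE\ne\{0\}$, condition (a) holds for all $F\in\H_k(\HE)$ if and only if $\HM\subset\Mult(\H_k)$. In that case the inclusion is bounded by the closed graph theorem, and $N(F)\le K\|F\|$. Now apply (i).

(iii) If every $F$ factors with $\|g\|=\|F\|$, then $N(F)\le\|F\|$ for all $F$, so the inclusion is contractive. Conversely, assume that it is contractive. A contractive multiplier of $\H_{s^X}$ extends to one of $\H_s$. The extension is a contractive multiplier of $\H_k$, and so its restriction is one of $\H_{k^X}$. Hence multiplication on $\H_{k^X}(\HE)$ is a contractive representation of $\Mult(\H_{s^X})$. For a contractive column $(\varphi_j)$ in $\HM$ and $F\in\H_k(\HE)$, Proposition \ref{colcontr} gives
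\[
\sum_j\|(\varphi_jF)|_X\|^2\le\|F|_X\|^2\le\|F\|^2.
\]
Letting $X$ increase, we obtain \eqref{colineq} with $A=\|F\|$. By Proposition \ref{criterion}, $F=g\Theta$ with $\Theta$ contractive and $\|g\|\le\|F\|$, and then necessarily $\|g\|=\|F\|$.

If $F\ne0$, write $g=\theta g^\circ$. Then $F=g^\circ(\theta\Theta)$ is a factorization of the same kind with a normalized free outer factor. For any factorization with $\|g\|=\|F\|$, the contraction $M_\Theta$ preserves the norm of $g$, so $M_\Theta^*F=g$. Therefore
\begin{equation}\label{states}
\langle\varphi F,F\rangle=\langle\varphi g,M_\Theta^*F\rangle=P_g(\varphi),\qquad\varphi\in\HM.
\end{equation}
By Theorem \ref{freeouter}, this determines $g$ among normalized free outer functions, and then $\Theta=F/g$.

As we saw in (i), it now follows that every $F$ with $\|F\|\le1$ has the form \eqref{quot}. For the converse and for uniqueness we adapt the argument of \cite[Lemma 3.6]{AHMR}. Suppose that \eqref{quot} holds. From $M_\psi^*(s_z-1)=\overline{\psi(z)}s_z$ and $\|s_z-1\|^2=\|s_z\|^2-1$ we get $|\psi(z)|<1$. For $0<r\le1$ put $U_r=(1+r\psi)/(1-r\psi)$. If $r<1$, $h\in\H_s$ and $q=h/(1-r\psi)$, then
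\[
\Big\|\frac{h\Phi}{1-r\psi}\Big\|^2\le\|q\|^2-r^2\|\psi q\|^2=\Re\langle U_rh,h\rangle.
\]
For $h=1+\lambda s_z$ with $\lambda\in\C$ we have
\[
\langle U_rh,h\rangle=1+\lambda+\overline\lambda U_r(z)(1+\lambda s_z(z)).
\]
As $r\to1$, the functions $h\Phi/(1-r\psi)$ therefore stay bounded in norm, and they converge pointwise to $hF$. Thus $hF\in\H_k(\HE)$ and
\[
\|F+\lambda s_zF\|^2\le1+\Re\big(\overline\lambda(1+U_1(z))\big)+|\lambda|^2s_z(z)\Re U_1(z).
\]
With $\lambda=0$ this gives $\|F\|\le1$. If $\|F\|=1$, the two sides agree at $\lambda=0$, so their first order terms agree as well. Hence $2\langle F,s_zF\rangle=1+U_1(z)$, that is, $V_F=(1+\psi)/(1-\psi)$. This shows that $\Re V_F>0$ and gives the stated formulas for $\psi$ and $\Phi=(1-\psi)F$. \qed

\section{Examples and applications}

\subsection{A contractive inclusion without a CNP factor}

\begin{prop}\label{example}
Let $s_w(z)=(1-\langle z,w\rangle)^{-1}$ on the unit ball $\B_2$ of $\C^2$. There is a space $\H_k$ of analytic functions on $\B_2$, with the monomials as an orthogonal basis, such that $\Mult(\H_s)\subset\Mult(\H_k)$ contractively, but no kernel $k'$ with $k'/s\gg0$ defines the same space with an equivalent norm.
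\end{prop}

\begin{proof}
Let $\nu(\gamma)=|\gamma|!/\gamma!$ for $\gamma\in\N_0^2$, and $\nu(\gamma)=0$ for all other $\gamma\in\mathbb Z^2$. Put $N_m=4^m$ and $\lambda_m=(N_m,N_m)$. Define $\H_k$ by declaring the monomials orthogonal, with
\[
\|z^\gamma\|^2=c_\gamma=\frac1{(|\gamma|+1)\nu(\gamma)}+\sum_{l=1}^\infty\frac{\nu(\lambda_l-\gamma)}{2^l\nu(\lambda_l)}.
\]
The series converges because $\nu(\lambda_l-\gamma)\le\nu(\lambda_l)$. The first term is the squared norm of $z^\gamma$ in the Hardy space $H^2(\B_2)$, so $\H_k$ is a Hilbert function space on $\B_2$.

We have $c_{\gamma+(1,0)}+c_{\gamma+(0,1)}\le c_\gamma$. For the first term this is an identity, and for the others it follows from Pascal's rule. Thus the operators $T_i=M_{z_i}^*$ on $\H_k$ commute and satisfy $T_1T_1^*+T_2T_2^*\le I$. For such a pair, Drury's inequality \cite{Drury} states that $\|q(T_1,T_2)\|\le\|q\|_\HM$ for all polynomials $q$. Given a polynomial $p$, take $q(z)=\overline{p(\overline z)}$. Then $q(T_1,T_2)=M_p^*$ and $\|q\|_\HM=\|p\|_\HM$, so $\|p\|_{\Mult(\H_k)}\le\|p\|_\HM$. Each $\varphi\in\HM$ is the pointwise limit of its Fej\'er means, which are polynomials of multiplier norm at most $\|\varphi\|_\HM$. Hence the inclusion is contractive.

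Next we show that, for fixed $\gamma\in\N_0^2$ with $|\gamma|=n$,
\begin{equation}\label{limit}
\lim_{m\to\infty}2^m\nu(\lambda_m)\,c_{\lambda_m-\gamma}=\nu(\gamma).
\end{equation}
The term with $l=m$ contributes exactly $\nu(\gamma)$, and the terms with $l<m$ vanish when $m$ is large. Since $\nu(\lambda_m)/\nu(\lambda_m-\gamma)\to2^n$, the Hardy space term contributes $O(2^m/N_m)$. For $l>m$ the multi-index $\delta=\lambda_l-\lambda_m+\gamma$ satisfies $|\delta|\ge N_l$. The standard bounds $\nu(\delta)\le2^{|\delta|}|\delta|^{-1/2}$ and $\nu(\lambda_l)\ge4^{N_l}/(2\sqrt{N_l})$ then give $\nu(\delta)/\nu(\lambda_l)\le2^{n+1}4^{-N_m}$. So these terms together contribute at most $2^{n+1}4^{-N_m}\nu(\lambda_m)=O(N_m^{-1/2})$. This proves \eqref{limit}.

Let $e_m=z^{\lambda_m}/\|z^{\lambda_m}\|$. By \eqref{limit}, as $m\to\infty$,
\[
\sum_{|\gamma|=n}\nu(\gamma)\|M_{z^\gamma}^*e_m\|^2=\sum_{|\gamma|=n}\nu(\gamma)\frac{c_{\lambda_m}}{c_{\lambda_m-\gamma}}\longrightarrow n+1.
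\]
Hence the row multiplier $(\nu(\gamma)^{1/2}z^\gamma)_{|\gamma|=n}$ has norm at least $\sqrt{n+1}$ on $\H_k$. On the other hand, if $k'/s\gg0$, then
\[
(1-\langle z,w\rangle^n)k'=(1+\langle z,w\rangle+\dots+\langle z,w\rangle^{n-1})\,k'/s\gg0,
\]
so all these rows are contractive on $\H_{k'}$. The two norms cannot be equivalent.
\end{proof}

\subsection{Invariant subspaces}
When $k/s\gg0$, closed $\HM$-invariant subspaces are ranges of partially isometric multipliers \cite{CHS}; see \cite{LMT} for a study of the pairs of kernels with this property. Without that hypothesis such a description fails already for the whole space. The following statement, which extends \cite[Section 4.2]{AHMR}, remains true.

\begin{corollary}
Suppose that $\Mult(\H_s)\subset\Mult(\H_k)$. For each $F\in\H_k(\HE)$ there is $\Theta\in\Mult(\H_s,\H_k(\HE))$ with the same zeros as $F$ such that $\HM F$ and $\HM\Theta$ have the same closure. In particular, every closed $\HM$-invariant subspace of $\H_k(\HE)$ is generated by the elements of $\Mult(\H_s,\H_k(\HE))$ that it contains.
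\end{corollary}

\begin{proof}
For $F\ne0$ write $F=g\Theta$ by Theorem \ref{main} (ii). By Theorem \ref{freeouter} we may assume that $g$ is free outer. Then $g$ has no zeros, and both $\HM g$ and $\HM$ are dense in $\H_s$. So both closures equal that of $\Theta\H_s$.
\end{proof}

\subsection{Extremal functions}
The multiplier property of extremal functions in \cite[Section 4.3]{AHMR} also survives.

\begin{corollary}
Suppose that $\Mult(\H_s)\subset\Mult(\H_k)$ contractively, and let $F\in\H_k(\HE)$ have norm one. Then $\langle\varphi F,F\rangle=\varphi(z_0)$ for all $\varphi\in\Mult(\H_s)$ if and only if $F$ is a contractive multiplier from $\H_s$ into $\H_k(\HE)$.
\end{corollary}

\begin{proof}
The constant $1$ is a normalized free outer function with $P_1(\varphi)=\varphi(z_0)$. If the first condition holds, \eqref{states} shows that the free outer factor of $F$ is $1$, so $F=\Theta$. For the converse, apply \eqref{states} to the factorization $F=1\cdot F$.
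\end{proof}

\subsection{Multipliers}
Part (i) of Theorem \ref{main} requires no multipliers on $\H_k$ at all. Applied to the constant function, it identifies the Hilbert function spaces which contain a given CNP multiplier algebra, such as that of the Dirichlet space.

\begin{corollary}
A reproducing kernel Hilbert space $\H_k$ on $\Omega$ contains $\Mult(\H_s)$ if and only if it contains $\{h/g:\ h\in\H_s\}$ for some zero-free $g\in\H_s$.
\end{corollary}

\begin{proof}
If $\HM\subset\H_k$, then $1=g\Theta$ with $\Theta\H_s\subset\H_k$. Conversely, each $\varphi\in\HM$ equals $(\varphi g)/g$.
\end{proof}

We close with the Banach space content of Theorem \ref{lifting}. For $\HM=H^\infty$ these statements are, apart from the value of the constant, theorems of Bourgain \cite{Bourgain}. For $H^2_d$, note that the constant does not depend on $d$.

\begin{corollary}
Let $s$ be a normalized CNP kernel.

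\noindent{\rm(i)} If $T$ is a bounded linear map from $\HM$ into a Hilbert space, then for all $\varphi_1,\dots,\varphi_n\in\HM$,
\[
\Big(\sum_j\|T\varphi_j\|^2\Big)^{1/2}\le800\,\|T\|\,\Big\|\sum_jM_{\varphi_j}^*M_{\varphi_j}\Big\|^{1/2}.
\]
{\rm(ii)} The dual of $\HM$ has cotype $2$. More precisely, for $L_1,\dots,L_n\in\HM^*$,
\[
\Big(\sum_j\|L_j\|^2\Big)^{1/2}\le800\ \E\Big\|\sum_j\omega_jL_j\Big\|.
\]
\end{corollary}

\begin{proof}
Let $(\varphi_j)$ be a contractive column and choose $x_\omega$ by Theorem \ref{lifting}. Bessel's inequality gives $\sum_j\|T\varphi_j\|^2\le\E\|Tx_\omega\|^2$, which proves (i). Moreover,
\[
\Big|\sum_jL_j(\varphi_j)\Big|=\Big|\E\Big(\sum_j\omega_jL_j\Big)(x_\omega)\Big|\le800\ \E\Big\|\sum_j\omega_jL_j\Big\|.
\]
Every tuple with $\sum_j\|\varphi_j\|_\HM^2\le1$ is a contractive column, and taking the supremum over these tuples gives (ii).
\end{proof}

\begin{thebibliography}{99}

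\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{Smirnov} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{The Smirnov class for spaces with the complete Pick property}, J. Lond. Math. Soc. 96 (2017), 228--242.

\bibitem{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Factorizations induced by complete Nevanlinna-Pick factors}, Adv. Math. 335 (2018), 372--404. Numbering as in arXiv:1708.05593.

\bibitem{FreeOuter} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Free outer functions in complete Pick spaces}, Trans. Amer. Math. Soc. 376 (2023), 1929--1978. Numbering as in arXiv:2203.08179.

\bibitem{ABK} D. Alpay, V. Bolotnikov and H. T. Kaptano\u{g}lu, \emph{The Schur algorithm and reproducing kernel Hilbert spaces in the ball}, Linear Algebra Appl. 342 (2002), 163--186.

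\bibitem{Bourgain} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. 152 (1984), 1--48.

\bibitem{CHS} R. Clou\^atre, M. Hartz and D. Schillo, \emph{A Beurling-Lax-Halmos theorem for spaces with a complete Nevanlinna-Pick factor}, Proc. Amer. Math. Soc. 148 (2020), 731--740.

\bibitem{Drury} S. W. Drury, \emph{A generalization of von Neumann's inequality to the complex ball}, Proc. Amer. Math. Soc. 68 (1978), 300--304.

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem{GHXZ} Y. Gao, J. Huang, R. Xu and Y. Zhu, \emph{Cotype $2$ for Hardy quotients of noncommutative $L^1$-spaces}, arXiv:2612.01294.

\bibitem{HM} U. Haagerup and M. Musat, \emph{On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. 250 (2007), 588--624.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

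\bibitem{Hartz} M. Hartz, \emph{Every complete Pick space satisfies the column-row property}, Acta Math. 231 (2023), 345--386.

\bibitem{JM} M. T. Jury and R. T. W. Martin, \emph{Factorization in weak products of complete Pick spaces}, Bull. Lond. Math. Soc. 51 (2019), 223--229.

\bibitem{Kislyakov} S. V. Kislyakov, \emph{Absolutely summing operators on the disc algebra}, St. Petersburg Math. J. 3 (1992), 705--774.

\bibitem{LMT} S. Luo, S. McCullough and G. Tsikalas, \emph{Beurling criteria for reproducing kernels}, arXiv:2607.25088.

\bibitem{McIntosh} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{PR} V. I. Paulsen and M. Raghupathi, \emph{Representations of logmodular algebras}, Trans. Amer. Math. Soc. 363 (2011), 2627--2640.

\end{thebibliography}

\end{document}
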